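\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
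\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oR}{\overline{R}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\oP}{\overline{\Phi}}

\begin{document}

\title{$F$-purity deforms along the $\Q$-Gorenstein locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $R/(f)$ is $F$-pure, $(G_1)$, and $(S_2)$, then $R$ is $F$-pure at each of its $\Q$-Gorenstein primes, with no assumption on the canonical class of $R$ itself. We also show that $F$-purity deforms in numerically $\Q$-Gorenstein rings, and that $F$-purity of normal surfaces is preserved in one-parameter families. Finally, $F$-pure inversion of adjunction along a Weil divisor fails in every characteristic, and we give a necessary and sufficient condition for it to hold.
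\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring of prime characteristic $p>0$. The ring $R$ is \emph{$F$-pure} if its Frobenius endomorphism is a pure map. Such rings are the prime characteristic counterparts of log canonical singularities \cite{HW02}. This article studies what the $F$-purity of a hypersurface section $R/(f)$ says about $R$.

Examples of Fedder \cite{Fed83} and Singh \cite{Sin99} show that $R$ need not be $F$-pure when $R/(f)$ is, and the weaker property of $F$-injectivity was recently shown not to deform either \cite{SS26}. The known positive results for $F$-purity constrain the canonical class of $R$. Fedder treated Gorenstein rings. Hara and Watanabe \cite{HW02} and Schwede \cite{Sch09} treated $\Q$-Gorenstein rings of index prime to $p$. Polstra and Simpson \cite{PS23} removed the restriction on the index, assuming that $R/(f)$ is Gorenstein in codimension one and $(S_2)$. With Tucker, they then allowed excellent rings and a boundary divisor, and showed that the pair $(R,\Div(f))$ is $F$-pure \cite[Theorem A]{PST25}.

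All of these theorems are silent once $R$ fails to be $\Q$-Gorenstein at the closed point, which happens for many deformations of cyclic quotient surface singularities. Our main result drops the hypothesis on $R$.

\begin{Theoremx}[Theorem \ref{thm:A}]\label{main:A}
Let $(R,\fm,k)$ be an excellent local ring of prime characteristic $p>0$. Let $f_1,\ldots,f_c\in\fm$ be a regular sequence such that $R/(f_1,\ldots,f_c)$ is $(G_1)$, $(S_2)$, and $F$-pure. Then $R_\fp$ is $F$-pure for every prime $\fp$ such that $R_\fp$ is $\Q$-Gorenstein.
\end{Theoremx}

The theorem of \cite{PS23} is the case $c=1$, $\fp=\fm$. For primes not containing $f$ one cannot reduce to that case by localizing, because the hypersurface disappears. We prove instead that a trace map onto every pluricanonical module of $R$ is surjective, whether or not $R$ is $F$-pure (Theorem \ref{thm:trace}, which also allows a boundary).

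The model for Theorem \ref{main:A} is in characteristic zero. There, log terminal and log canonical singularities pass from a special fiber to a $\Q$-Gorenstein generic fiber, by work of Esnault--Viehweg \cite{EV85}, Ishii \cite{Ish86}, and Sato--Takagi \cite{ST23}. Sato and Takagi proved the analogous statement for strong $F$-regularity \cite[Theorem B]{ST21}. Their result on $F$-pure special fibers assumes a $\Q$-Gorenstein total space and concludes log canonicity \cite[Theorem A(2)]{ST21}.

Our second theorem replaces the $\Q$-Gorenstein condition by its numerical version (Definition \ref{def:num}), which every normal surface singularity satisfies.

\begin{Theoremx}[Theorem \ref{thm:B}]\label{main:B}
Let $(R,\fm,k)$ be an $F$-finite local ring and $f\in\fm$ a non-zero-divisor such that $R/(f)$ is $(G_1)$, $(S_2)$, and $F$-pure. Let $\fp$ be a prime such that $R_\fp$ is normal and numerically $\Q$-Gorenstein. If $f\in\fp$, or if $R_\fp$ is $(S_3)$, then $R_\fp$ is $\Q$-Gorenstein and $F$-pure.
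\end{Theoremx}

Taking $\fp=\fm$ shows that $F$-purity deforms in numerically $\Q$-Gorenstein rings. Theorem \ref{main:B} also shows that $R$ is $F$-pure at every normal prime of height two, and Singh's three-dimensional example shows that this height is optimal. In particular, $F$-purity of normal surfaces is preserved in one-parameter families (Corollary \ref{cor:families}). If $R/(f)$ is Cohen--Macaulay, the last hypothesis of Theorem \ref{main:B} holds at every prime. We do not know whether it can be omitted in general.

In another direction, Kawakita's theorem \cite{Kaw07} suggests replacing $\Div(f)$ by a Weil divisor $D$ with $K_R+D$ $\Q$-Cartier. Write $R_D=R/R(-D)$. Inversion of adjunction along such a divisor holds for strong $F$-regularity \cite{Das15}. For $F$-purity, Schwede proved it when $D$ is Cartier in codimension two and the index of $K_R+D$ is prime to $p$ \cite{Sch09}. Polstra, Simpson, and Tucker proved it for arbitrary index when $D$ is $\Q$-Cartier and all $\Q$-Cartier divisorial ideals satisfy a depth condition along $D$ \cite[Theorem C]{PST25}. In general they reduced it to the $(S_2)$ property of the modules $R(E)/R(E-D)$ for all $p$-power torsion divisors $E$. We show that the unconditional statement is false, and that the entire obstruction is the index at one prime.

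\begin{Theoremx}[Theorems \ref{thm:criterion} and \ref{thm:example}]\label{main:C}
Let $R$ be an $F$-finite normal local domain. Let $D$ be an effective divisor, Cartier in codimension two, such that $K_R+D$ is $\Q$-Cartier and $R_D$ is $(G_1)$, $(S_2)$, and $F$-pure.
\begin{enumerate}
\item The pair $(R,D)$ is $F$-pure if and only if the index of $K_R+D$ at the splitting prime of $R_D$ is prime to $p$.
\item For every $p$ there is a three-dimensional example with $K_R\sim0$, $pD\sim0$, and $R_D$ normal and Gorenstein, in which $R$ is not $F$-pure.
\end{enumerate}
\end{Theoremx}

\subsection{Notation, conventions, and organization of the paper}
Rings are commutative, Noetherian, and of prime characteristic $p$. The condition $(G_1)$ means Gorenstein in codimension one. On a ring that is $(G_1)$ and $(S_2)$, a divisor is a generalized divisor that is Cartier in codimension one \cite{Har94}, and $R(E)$ is the divisorial fractional ideal of $E$. A local ring is \emph{$\Q$-Gorenstein} if it is $(G_1)$ and $(S_2)$, has a canonical module, and its canonical divisor is torsion.

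We view a linear map $F^e_*M\to N$ as an additive map $\psi$ with $\psi(r^{p^e}m)=r\psi(m)$. Suppose that $R$ is $F$-finite and $\Gamma$ is an effective $\Q$-divisor with $(p^e-1)\Gamma$ integral. The pair $(R,\Gamma)$ is \emph{$F$-pure} if $R\to F^e_*R((p^e-1)\Gamma)$ splits; this does not depend on the choice of $e\geq1$.

Section \ref{sec:prelim} sets up $F$-adjunction and constructs a birational model that is needed only for Theorem \ref{main:B}. The main theorems are proved in Section \ref{sec:main}, and Table \ref{table} summarizes them. The proofs do not use the main theorems of \cite{PS23,PST25}.

\section{Preliminary Results}\label{sec:prelim}

\subsection{Divisorial ideals and $F$-adjunction}

\begin{setting}\label{setting}
Let $(R,\fm,k)$ be an $F$-finite reduced local ring that is $(G_1)$ and $(S_2)$. Let $D\neq0$ be an effective divisor such that $\oR=R/R(-D)$ is reduced, $(G_1)$, and $(S_2)$. Let $\Delta$ be an effective $\Q$-divisor, no component of which lies in $D$ or in the singular locus. Let $q=p^e>1$ be such that $(q-1)\Delta$ is integral. We assume that $D$ and $(q-1)\Delta$ are Cartier at all points of $D$ of codimension at most one in $D$, and put $\oD=\Delta|_D$.
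\end{setting}

The setting localizes at points of $D$. The \emph{principal case} is the case $D=\Div(f)$. In that case the conditions on $R$ follow from those on $\oR$; see \cite[5.12.2]{EGA} and \cite[Proposition 2.4]{PS23}.

Let $V$ be the localization of $R$ at the elements that are non-zero-divisors on both $R$ and $\oR$. Then $\overline V=V\otimes_R\oR$ is the total ring of fractions of $\oR$, and a bar denotes the image in $\overline V$. Choose a divisor
\[
L\sim(1-q)(K_R+D+\Delta)
\]
having no component in common with $D$. For $n\in\Z$ put
\[
M_n=R(nL)\subseteq V,\qquad A_n=\overline{M_n}\subseteq\overline V,\qquad B_n=\oR(nL|_D)\subseteq\overline V .
\]
Thus $B_n$ is the reflexive hull of $A_n$, and $A_n=B_n$ at each point where $nL$ is Cartier. Both families are closed under multiplication, and $A_0=B_0=\oR$. If $L$ is torsion, the modules $B_n/A_n$ are periodic in $n$. In the principal case $A_n=M_n/fM_n$.

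Duality for Frobenius identifies $\Hom_R(F^e_*R((q-1)(D+\Delta)),R)$ with $F^e_*M_1$. Hence there is a map $\Phi$ on the total ring of fractions such that the elements of this module are exactly the maps $\Phi(u\,\cdot)$ with $u\in M_1$. Checking in codimension one gives
\begin{equation}\label{eq:twist}
\Phi\big(R(qE+L+(q-1)D)\big)\subseteq R(E)\quad\text{for every divisor }E.
\end{equation}
Taking $E=0$ and $E=-D$ shows that $\Phi$ preserves $V$ and induces a map $\oP$ on $\overline V$. Write $[j]=1+q+\cdots+q^{j-1}$. By \eqref{eq:twist},
\begin{equation}\label{eq:degrees}
\Phi^j(M_{q^jn+[j]})\subseteq M_n,\qquad \oP^j(A_{q^jn+[j]})\subseteq A_n,\qquad \oP^j(B_{q^jn+[j]})\subseteq B_n .
\end{equation}
The last inclusion follows from the second in codimension one.

\begin{lemma}\label{lem:basic}
In Setting \ref{setting} the following hold.
\begin{enumerate}
\item $(R,D+\Delta)$ is $F$-pure if and only if $1\in\oP^j(A_{[j]})$ for some $j\geq1$.
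\item $(\oR,\oD)$ is $F$-pure if and only if $\oP(\phi)=1$ for some $\phi\in B_1$.
\item If $b\in B_n$ and $bb'$ is a unit of $\oR$ for some $b'\in B_{-n}$, then $b$ generates $B_n$. If moreover $D$ is principal and $b\in A_n$, then $nL$ is Cartier.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(R,D+\Delta)$ is $F$-pure exactly when $\Phi(M_1)=R$. Since $\Phi^j(M_{[j]})\subseteq\Phi(M_1)$ and $R$ is local, (1) follows.

For (2), we claim that the maps $F^e_*\oR((q-1)\oD)\to\oR$ are exactly the $\oP(u\,\cdot)$ with $u\in B_1$. Both modules are reflexive, so we may localize at a point of codimension at most one in $D$. There $D=\Div(f)$, $(q-1)\Delta=\Div(h)$, and $R$ is Gorenstein. If $T$ generates $\Hom_R(F^e_*R,R)$, then $T(f^{q-1}\,\cdot)$ induces a generator of $\Hom_{\oR}(F^e_*\oR,\oR)$; see \cite[Proposition 7.2]{Sch09}. So both modules are generated by the map that $T(f^{q-1}h\,\cdot)$ induces.

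In (3), each $x\in B_n$ equals $(bb')^{-1}(xb')b$ with $xb'\in\oR$. If $b\in A_n=M_n/fM_n$, then $M_n$ is cyclic by Nakayama's lemma.
\end{proof}

\subsection{The splitting prime}
Whenever $(\oR,\oD)$ is $F$-pure we fix $\phi\in B_1$ with $\oP(\phi)=1$. Then $\oP^j(\phi^{[j]})=1$ for all $j$. The \emph{splitting prime} of $(\oR,\oD)$ is
\[
\fP=\{c\in\oR\mid \oP^j(cB_{[j]})\subseteq\fm\oR\text{ for all }j\geq1\}.
\]
It is a prime ideal \cite{AE05,BST12}, and we also regard it as a prime of $R$. Part (3) of the next lemma is close to an observation of De Stefani, Polstra, and Simpson \cite[Section 6]{DPS25}.

\begin{lemma}\label{lem:splitting}
Suppose that $(\oR,\oD)$ is $F$-pure, and let $c\in\oR\setminus\fP$.
\begin{enumerate}
\item $1\in\oP^j(cB_{[j]})$ for all $j\gg0$.
\item $\phi^n\notin\fP B_n$ for all $n\geq1$.
\item If $L$ is torsion, then $\phi$ generates $(B_1)_\fP$.
\item If $cB_n\subseteq A_n$ for all $n\in\Z$, then $A_n=B_n$ for all $n\in\Z$.
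\end{enumerate}
\end{lemma}

\begin{proof}
By definition $\oP^j(cu)=1$ for some $j$ and some $u\in B_{[j]}$. Then $\oP^{j+1}(cu\phi^{q^j})=1$, which gives (1) by induction. If (2) failed, then $\phi^{[j]}\in\fP B_{[j]}$ for large $j$, contradicting $\oP^j(\phi^{[j]})=1$.

For (3), write $M_r=Rz$ with $r\geq1$, and $\phi^r=g\bar z$ with $g\in\oR$. Then $g\notin\fP$ by (2). Apply Lemma \ref{lem:basic}(3) at $\fP$ to $\phi\cdot(\phi^{r-1}\bar z^{-1})=g$.

For (4), any $b\in B_n$ equals $\oP^j(cub^{q^j})$, and $cub^{q^j}\in A_{q^jn+[j]}$. So $b\in A_n$ by \eqref{eq:degrees}.
\end{proof}

\subsection{Numerically $\Q$-Cartier divisors}
A line bundle on a projective $R$-scheme is \emph{numerically trivial} if it has degree zero on every curve in a fiber over $\Spec R$. The following definition is that of \cite{BdFFU15}, with the resolution replaced by any normal model.

\begin{definition}\label{def:num}
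Let $R$ be a normal $F$-finite local domain and $X=\Spec R$. A $\Q$-divisor $L$ on $X$ is \emph{numerically $\Q$-Cartier} if $L=\pi_*L_Y$, where $\pi\colon Y\to X$ is projective and birational, $Y$ is normal, and $L_Y$ is a numerically trivial $\Q$-Cartier $\Q$-divisor. The ring $R$ is \emph{numerically $\Q$-Gorenstein} if $K_R$ is numerically $\Q$-Cartier.
\end{definition}

This condition localizes. It always holds in dimension two, by Mumford's numerical pullback. We need to know that $\pi$ can be chosen to be an isomorphism wherever $L$ is already $\Q$-Cartier.

\begin{lemma}\label{lem:model}
Let $L$ be a numerically $\Q$-Cartier Weil divisor on $X$, and let $X^\circ$ be the open set on which $L$ is $\Q$-Cartier. There are an integer $m\geq1$, an ideal $\fb$ with $V(\fb)=X\setminus X^\circ$ whose blow-up $X'$ is normal, and a numerically trivial line bundle $\cL$ on $X'$ extending $\cO_X(mL)|_{X^\circ}$. Moreover $H^0(X',\cL^n)=R(mnL)$ for all $n\in\Z$.
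\end{lemma}

\begin{proof}
The last assertion follows from the others and the negativity lemma, which holds for excellent schemes \cite[Section 2]{BMP23}. Passing to a multiple, assume that $L|_{X^\circ}$ and $L_Y$ are Cartier. The ideal $\ft=R(L)R(-L)$ defines $X\setminus X^\circ$, and $L|_{X^\circ}$ extends to a Cartier divisor $L_1$ on the blow-up $X_1$ of $\ft$. We may assume that $Y$ dominates $X_1$.

For an $X$-scheme $T$, let $T^\circ$ be the preimage of $X^\circ$. Call a $\Q$-Cartier divisor on $T$ \emph{vertical} if its support misses $T^\circ$. By the negativity lemma, $G=L_Y-L_1$ is vertical on $Y$. Our task is to descend $G$ to a model that is isomorphic to $X$ over $X^\circ$.

An \emph{arc} of $T$ is a map $\gamma\colon\Spec O\to T$, with $O$ a complete discrete valuation ring, that sends the generic point into $T^\circ$. We fix a real-valued valuation $v_\gamma$ for $O$ and extend it to finite extensions. After such an extension, an arc lifts along any proper surjection.

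\emph{Step 1: if $\gamma$ is an arc of $X$, then $g(\gamma):=v_{\tilde\gamma}(G)$ is the same for all lifts $\tilde\gamma$ to $Y$.}
The fibers of $\pi$ are geometrically connected, so the generic points of two lifts are joined by a chain of curves. We enlarge $O$ and treat one link at a time. We may then assume that both lifts come from sections of a regular projective curve $\mathcal C$ over $O$ that has smooth geometrically connected generic fiber and maps to $Y$ over $X$.

Since $X_1\to X$ is an isomorphism over $X^\circ$, the map $\mathcal C\to X_1$ factors through $\Spec O$. So $G|_{\mathcal C}$ is supported on the closed fiber and has degree zero on each of its components. By Zariski's lemma \cite[Theorem 9.1.23]{Liu02} it is a rational multiple of the closed fiber. It therefore has the same order along all sections.

Call a function on arcs \emph{elementary} if it is a $\Q$-linear combination of functions $\gamma\mapsto v_\gamma(\fa)$, where each ideal $\fa$ contains a power of $\ft$.

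\emph{Step 2: for every reduced closed subscheme $Z\subseteq X$, the function $g$ agrees with an elementary function on the arcs of $Z$.}
We use Noetherian induction, and may assume that $Z^\circ$ is nonempty and dense in $Z$. Over each component of $Z$ choose an integral closed subscheme of $Y$ that is generically finite and surjective onto it. By \cite[Th\'eor\`eme 5.2.2]{RG71}, its strict transform becomes finite and flat after a blow-up of the component. Take the norm of the restriction of $G$ and divide by the degree.

Let $Z_1$ be the disjoint union of the blown-up components; it is the blow-up of an ideal $\fc\subseteq\cO_Z$ containing a non-zero-divisor. We have obtained a vertical $\Q$-Cartier divisor on $Z_1$. Its order along an arc is the weighted average of the orders of $G$ along the lifts of that arc. By Step 1, this order is given by $g$.

By induction, an elementary function $g_0$ agrees with $g$ on the arcs of $V(\fc)$. Blowing up centers disjoint from $Z_1^\circ$, we reach a model $Z_2$ on which $\max(g-g_0,0)$ and $\max(g_0-g,0)$ are given by effective vertical $\Q$-Cartier divisors. The model $Z_2$ is the blow-up of an ideal $\fd\subseteq\cO_Z$ with $V(\fd)^\circ=V(\fc)^\circ$ as sets. So it suffices to treat a function $h$ that vanishes on the arcs of $V(\fd)$ and is given by an effective vertical Cartier divisor $H$ on $Z_2$.

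After replacing $\fd$ by a power, we have $\fd\cO_{Z_2}(-H)=\fe\cO_{Z_2}$ for an ideal $\fe\subseteq\fd$. Let $W$ be the closure of $V(\fd\cO_{Z_2})^\circ$. Then $W\cap H=\emptyset$, since otherwise $h$ would be positive on some arc of $W$. On $Z_2\setminus W$ the ideal $\fe\cO_{Z_2}$ contains $\ft^N$ for some $N$. We claim that
\[
h(\gamma)=v_\gamma(\fe+\ft^N)-v_\gamma(\fd+\ft^N).
\]
Indeed, $v_\gamma(\fe)=v_\gamma(\fd)+h(\gamma)$, which settles the case $h(\gamma)=0$. If $h(\gamma)>0$, a lift of $\gamma$ meets $H$ and so avoids $W$. Then $v_\gamma(\ft^N)\geq v_\gamma(\fe)\geq v_\gamma(\fd)$, and the claim follows again.

\emph{Step 3.} Taking $Z=X$ gives $mg(\gamma)=v_\gamma(\fa)-v_\gamma(\fa')$ for some $m\geq1$ and ideals $\fa,\fa'$ containing a power of $\ft$. Let $X'$ be the normalized blow-up of $\ft\fa\fa'$, which is the blow-up of the integral closure $\fb$ of a power of this ideal. The ideals $\fa$ and $\fa'$ define a Cartier divisor $G'$ on $X'$ whose orders are given by $mg$. On a common normal model, $G'$ and $mG$ have the same pullback. Hence $\cL=\cO_{X'}(mL_1+G')$ is numerically trivial.
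\end{proof}

\begin{lemma}\label{lem:fujita}
Let $Y$ be a projective $R$-scheme, $\cL$ a numerically trivial line bundle, and $\fb\subseteq R$ an ideal such that $\cH=\fb\cO_Y$ is invertible and ample. For $a\gg0$ and $b\gg a$, the following hold for all $n\in\Z$:
\begin{enumerate}
\item $H^i(\cH^a\otimes\cL^n)=0$ for $i>0$;
\item $H^0(\cH^{a+1}\otimes\cL^n)=\fb\,H^0(\cH^a\otimes\cL^n)$;
\item $H^0(\cH^a\otimes\cL^n)\cdot H^0(\cH^b\otimes\cL^{-n})=H^0(\cH^{a+b})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Fujita's vanishing theorem, proved over any Noetherian ring in \cite[Theorem 1.5]{Kee03}. Suppose that a line bundle $\mathcal N$ is generated by sections $s_1,\ldots,s_l$, and that $\mathcal M$ is a line bundle with $H^i(\mathcal M\otimes\mathcal N^{-i})=0$ for $1\leq i\leq\dim Y$. The Koszul complex on the $s_\nu$ then shows that $H^0(\mathcal M\otimes\mathcal N)=\sum s_\nu H^0(\mathcal M)$.

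With $\mathcal N=\cH$, this and (1) give (2). Iterating (2) shows that $\cH^a\otimes\cL^n$ is globally generated. Taking $\mathcal N=\cH^a\otimes\cL^n$ and $\mathcal M=\cH^b\otimes\cL^{-n}$ gives (3).
\end{proof}

\section{Deformation and inversion of adjunction of $F$-purity}\label{sec:main}

Our strategy is to compare $A_n$ with $B_n$. A splitting of $(\oR,\oD)$ is an element $\phi\in B_1$, and it lifts to $R$ exactly when it lies in $A_1$. When $L$ is torsion, the comparison can be made at the splitting prime. In general $\phi$ does not lift, but its products with high powers of pluricanonical sections do, and this is enough for Theorem \ref{main:A}.

\subsection{The index at the splitting prime decides inversion of adjunction}

\begin{theorem}\label{thm:criterion}
In Setting \ref{setting}, suppose that $K_R+D+\Delta$ is $\Q$-Cartier and that $(\oR,\oD)$ is $F$-pure with splitting prime $\fP$. The following are equivalent:
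\begin{enumerate}[\rm(a)]
\item $(R,D+\Delta)$ is $F$-pure;
\item $(q-1)(K_R+D+\Delta)$ is Cartier at $\fP$;
\item the index of $K_R+D+\Delta$ at $\fP$ is prime to $p$;
\item $A_n=B_n$ for all $n\in\Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Choose $u\in M_1$ with $\Phi(u)=1$ and take $\phi=\bar u$. Write $M_r=Rz$ and $u^r=gz$ with $g\in R$. By Lemma \ref{lem:splitting}(2), $g\notin\fP$. Since $g=u\cdot u^{r-1}z^{-1}\in M_1M_{-1}$, the module $M_1$ is invertible at $\fP$.

(b)$\Rightarrow$(d). The modules $B_n/A_n$ are periodic and vanish at $\fP$, so a single $c\notin\fP$ kills all of them. Apply Lemma \ref{lem:splitting}(4).

(c)$\Rightarrow$(a). The order $r$ of $L$ at $\fP$ is prime to $p$. As before, some $c\notin\fP$ kills $B_n/A_n$ for all $n$ divisible by $r$. Infinitely many of the integers $[j]$ are divisible by $r$. For a large such $j$, Lemma \ref{lem:splitting}(1) gives $1\in\oP^j(cB_{[j]})\subseteq\oP^j(A_{[j]})$.

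Finally, (b)$\Rightarrow$(c) is clear, and (d)$\Rightarrow$(a) follows from Lemma \ref{lem:basic}.
\end{proof}

\subsection{$F$-purity deforms along the $\Q$-Gorenstein locus}
The next proposition is where we use that $D$ is principal. It does not assume that $L$ is torsion, which will matter for Theorem \ref{main:B}. The last step of its proof adapts Ma's arguments on the local cohomology of $F$-pure rings \cite{Ma14}.

\begin{proposition}\label{prop:key}
In Setting \ref{setting}, let $D=\Div(f)$. Suppose that $B_1$ is generated by an element $\phi$ with $\oP(\phi)=1$, and that there is an $N$ with $\fm^NB_n\subseteq A_n$ for all $n\geq1$. Then $A_1=B_1$, and $L$ is Cartier.
\end{proposition}

\begin{proof}
Suppose that $\phi\notin A_1$. Then $\dim\oR\geq2$, so $R$ has depth at least $3$. Let $U=D\setminus\{\fm\}$. Let $\cO$ and $\cL$ be the sheaves of $R$ and $M_1$, restricted to the topological space $U$, so that $\cO_U=\cO/f\cO$. On $U$ we have $A_1=B_1$, so $\cL$ is an invertible $\cO$-module. Also $H^0(U,\cO/f^\ell\cO)=R/(f^\ell)$ for all $\ell\geq1$, and $H^0(U,\cL/f\cL)=B_1$.

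\emph{Step 1: the obstruction class.} The cokernel of $M_1\to H^0(U,\cL/f^\ell\cL)$ is
\[
H^1_\fm(M_1/f^\ell M_1)\subseteq H^2_\fm(M_1).
\]
Reduction modulo $f$ acts on these cokernels as multiplication by $f^{\ell-1}$. The module $H^2_\fm(M_1)$ has finite length, because $M_1$ is $(S_2)$ and $R$ is equidimensional of dimension at least $3$. Since $\phi\notin A_1$, there is therefore a largest $\ell\geq1$ such that $\phi$ lifts to a section of $\cL/f^\ell\cL$.

Lift such a section to local generators $\sigma_\alpha$ of $\cL$ on an open cover of $U$, and write
\[
\sigma_\beta=(1+f^\ell a_{\alpha\beta})\sigma_\alpha .
\]
The $\bar a_{\alpha\beta}$ form a cocycle with class $\eta\in H^1(U,\cO_U)=H^2_\fm(\oR)$. If $\eta=0$, then after refining the cover we could write $\bar a_{\alpha\beta}=\bar b_\alpha-\bar b_\beta$. The sections $(1+f^\ell b_\alpha)\sigma_\alpha$ would then glue modulo $f^{\ell+1}$. Hence $\eta\neq0$.

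Let $F$ denote the $q$-th power map on $H^1(U,\cO_U)$, and let $\theta$ denote the map induced by the splitting $\oP(\phi\,\cdot)$. Then $\theta^j(xF^j(h))=\theta^j(x)h$ for $x\in\oR$ and $h\in H^1(U,\cO_U)$.

\emph{Step 2: $\fm^NF^j(\eta)=0$ for all $j\geq0$.} Put $Q=q^j$ and let $x\in\fm^N$. Choose $s\in M_Q$ with $\bar s=\bar x\phi^Q$, and write $s=h_\alpha\sigma_\alpha^Q$. Then $\bar h_\alpha=\bar x$ and
\[
h_\alpha-h_\beta=f^{\ell Q}h_\beta a_{\alpha\beta}^Q .
\]
So the $h_\alpha$ glue modulo $f^{\ell Q}$, and $h_\alpha=h+f^{\ell Q}b_\alpha$ for some $h\in R$. This gives $\bar x\bar a_{\alpha\beta}^Q=\bar b_\alpha-\bar b_\beta$.

\emph{Step 3: $\theta^j(x\eta)=0$ for all $x\in R$ once $q^j>\ell$.} Put $\Psi=\Phi(f^{1-q}\,\cdot)$, so that $\Phi^j=\Psi^j(f^{q^j-1}\,\cdot)$. By \eqref{eq:twist}, $\Psi^j(M_{[j]})\subseteq R$. Hence
\[
y_\alpha=\Psi^j\big(xf^{q^j-1-\ell}\sigma_\alpha^{[j]}\big)
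\]
is a section of $\cO$. Because $[j]\equiv1\pmod p$, we have $\sigma_\beta^{[j]}-\sigma_\alpha^{[j]}\equiv f^\ell a_{\alpha\beta}\sigma_\alpha^{[j]}$ modulo $f^{\ell+1}$. Therefore
\[
\bar y_\beta-\bar y_\alpha=\oP^j(\bar x\bar a_{\alpha\beta}\phi^{[j]})=\theta^j(\bar x\bar a_{\alpha\beta}).
\]

\emph{Step 4.} Let $H_i$ be the $\oR$-span of the $F^j(\eta)$ with $j\geq i$. By Step 2, $H_0$ has finite length, so $F^i(\eta)\in H_{i+1}$ for some $i$. Applying $\theta^i$ gives $\eta\in H_1$, and hence $H_0=H_j$ for all $j$. Moreover $\fm H_0=0$, because $xh=\theta^j(x^{q^j}F^j(h))=0$ for $x\in\fm$, $h\in H_0$, and $j\gg0$.

Fix $j$ with $q^j>\ell$ and a $k$-basis $h_1,\ldots,h_s$ of $H_0$. Since $H_0=H_j$, we can write $\eta=\sum r_\nu F^j(h_\nu)$ with $r_\nu\in\oR$. As $\eta\neq0$, some coefficient, say $r_1$, is a unit. Then
\[
\theta^j(r_1^{-1}\eta)=h_1+\sum_{\nu>1}\theta^j(r_\nu/r_1)h_\nu\neq0,
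\]
contradicting Step 3. So $A_1=B_1$, and $M_1$ is cyclic by Nakayama's lemma.
\end{proof}

As a first consequence we recover the theorems of \cite{PS23,PST25} in our setting, in the form that we need.

\begin{corollary}\label{cor:torsion}
In Setting \ref{setting}, let $D=\Div(f)$. If $L$ is torsion and $(\oR,\oD)$ is $F$-pure, then $A_n=B_n$ for all $n$, and $(R,D+\Delta)$ is $F$-pure.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:criterion} it suffices to show that $L$ is Cartier at $\fP$. Localize at $\fP$, so that $\phi$ generates $B_1$ by Lemma \ref{lem:splitting}(3). We must show that $A_1=B_1$. If not, localize further at a minimal prime of the support of $B_1/A_1$. Now $L$ is Cartier at the non-closed points of $D$, so the periodic modules $B_n/A_n$ have finite length. Proposition \ref{prop:key} gives a contradiction.
\end{proof}

We now drop all assumptions on $L$. The idea of restricting a positive power of the canonical module and finishing with Nakayama's lemma comes from \cite{EV85,ST21}.

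\begin{theorem}\label{thm:trace}
In Setting \ref{setting}, let $D=\Div(f)$ and suppose that $(\oR,\oD)$ is $F$-pure. Then
\[
\Phi(M_{1-qr})=M_{-r}\quad\text{for every }r\geq1 .
\]
Consequently $(R,D+\Delta)$ is $F$-pure at every prime of $R$ at which $K_R+\Delta$ is $\Q$-Cartier.
\end{theorem}

\begin{proof}
Let $s\in M_{-r}$ and put $g=\phi^r\bar s\in\oR$. At a point of $D$ where $g$ is a unit, $rL$ is Cartier by Lemma \ref{lem:basic}(3). At such a point $A_i=B_i$ for all $i$, by Corollary \ref{cor:torsion}. Hence there is an $N$ such that
\[
g^NB_i\subseteq A_i\quad\text{for }0\leq i<r .
\]
Write $[j]=ar+i$ with $0\leq i<r$, taking $j$ so large that $a\geq N$. Since $a\leq[j]\leq q^j$, we have
\[
\phi^{[j]}\bar s^{\,q^j}=(g^a\phi^i)\,\bar s^{\,q^j-a}\in A_i\cdot A_{-r(q^j-a)}\subseteq A_{[j]-rq^j}.
\]
By \eqref{eq:degrees},
\[
\bar s=\oP^j(\phi^{[j]}\bar s^{\,q^j})\in\oP^j(A_{[j]-rq^j})\subseteq\oP(A_{1-qr}).
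\]
Thus $M_{-r}=\Phi(M_{1-qr})+fM_{-r}$, and Nakayama's lemma gives the first assertion.

If $K_R+\Delta$ is $\Q$-Cartier at $\fp$, choose $r\geq1$ and a generator $s$ of $(M_{-r})_\fp$. After localizing at $\fp$ we have $M_{1-qr}=s^qM_1$. So $s\Phi(M_1)=\Phi(s^qM_1)=sR_\fp$, and $\Phi(M_1)_\fp=R_\fp$.
\end{proof}

\begin{theorem}\label{thm:A}
Let $(R,\fm,k)$ be an excellent local ring. Let $f_1,\ldots,f_c\in\fm$ be a regular sequence such that $R/(f_1,\ldots,f_c)$ is $(G_1)$, $(S_2)$, and $F$-pure. If $R_\fp$ is $\Q$-Gorenstein, then $R_\fp$ is $F$-pure.
\end{theorem}

\begin{proof}
We first reduce to $c=1$. Consider the extended Rees algebra
\[
T=R[t,y_1,\ldots,y_c]/(ty_1-f_1,\ldots,ty_c-f_c),
\]
graded by $\deg t=-1$ and $\deg y_i=1$. The element $t$ is a non-zero-divisor, and $T/(t)$ is a polynomial ring over $R/(f_1,\ldots,f_c)$. The prime $\fp'=\fp R[t^{\pm1}]\cap T$ is homogeneous, so it lies in $(\fm,t,y_1,\ldots,y_c)$. The ring $T_{\fp'}=R[t]_{\fp R[t]}$ is $\Q$-Gorenstein and faithfully flat over $R_\fp$. Since $F$-purity descends along faithfully flat maps, we may replace $R$ by the localization of $T$ at $(\fm,t,y_1,\ldots,y_c)$. So assume that $c=1$, and write $f=f_1$.

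Write $\widehat R=k[[x_1,\ldots,x_n]]/I$ and put $R'=\bar k[[x_1,\ldots,x_n]]/(I)$. This ring is $F$-finite, and $R\to R'$ is faithfully flat with Gorenstein fibers. Hence $R'/(f)$ is $(G_1)$ and $(S_2)$. It is $F$-pure by Fedder's criterion \cite[Theorem 1.12]{Fed83}. If $\fp'$ is a minimal prime of $\fp R'$, then $\omega_{R_\fp}\otimes R'_{\fp'}$ is a canonical module, so $R'_{\fp'}$ is $\Q$-Gorenstein. By Theorem \ref{thm:trace} with $\Delta=0$, the ring $R'_{\fp'}$ is $F$-pure, and hence so is $R_\fp$.
\end{proof}

\subsection{$F$-purity deforms in numerically $\Q$-Gorenstein rings}
The numerical hypothesis replaces the periodicity of the modules $B_n/A_n$ by a uniform annihilator. In Case 1 below we count direct summands of a Frobenius pushforward, as is done for strongly $F$-regular rings in \cite{Mar22}.

\begin{theorem}\label{thm:numerical}
In Setting \ref{setting}, let $D=\Div(f)$ and let $R$ be normal. Suppose that $K_R+\Delta$ is numerically $\Q$-Cartier and that $(\oR,\oD)$ is $F$-pure. Then $K_R+\Delta$ is $\Q$-Cartier, and $(R,D+\Delta)$ is $F$-pure.
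\end{theorem}

\begin{proof}
By Corollary \ref{cor:torsion} it suffices to show that $L$ is torsion. Suppose not, and take $m$, $\fb$, $X'$, and $\cL$ from Lemma \ref{lem:model}. Localize at a minimal prime of $\fb+(f)$. Then $L$ is still not torsion, but it is $\Q$-Cartier at every point of $U=D\setminus\{\fm\}$. In particular $\dim\oR\geq2$.

By Lemma \ref{lem:fujita}(3), there is a power $\fc$ of $\fb$ such that
\begin{equation}\label{eq:uniform}
\fc\subseteq M_nM_{-n}\quad\text{whenever }m\mid n .
\end{equation}
For such $n$ and $0\leq i<m$, we get $\fc B_{n+i}\subseteq A_nA_{-n}B_{n+i}\subseteq A_nB_i$. The ideal $\fc\oR$ is primary to the maximal ideal, and each $B_i/A_i$ has finite length by Corollary \ref{cor:torsion}. Hence there is an $N$ with
\begin{equation}\label{eq:annihilator}
\fm^NB_n\subseteq A_n\quad\text{for all }n\in\Z .
\end{equation}

\emph{Case 1: $\fP\neq\fm$.} By \eqref{eq:annihilator} and Lemma \ref{lem:splitting}(4), $A_n=B_n$ for all $n$. Choose $c\in\fc\setminus\fP$. By Lemma \ref{lem:splitting}(1), there are $j$ and $u\in M_{[j]}$ such that $\psi=\Phi^j(u\,\cdot)$ sends $c$ to a unit.

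Let $n$ be any multiple of $m$. By \eqref{eq:uniform}, $\psi(xy)$ is a unit for some $x\in M_{q^jn}$ and $y\in M_{-q^jn}$. Consider the $R$-linear maps
\[
M_n\to F^{ej}_*R,\quad s\mapsto s^{q^j}y,\qquad\text{and}\qquad F^{ej}_*R\to M_n,\quad a\mapsto\psi(ax).
\]
Their composite is multiplication by $\psi(xy)$. So every such $M_n$ is a direct summand of the one module $F^{ej}_*R$. By the Krull--Schmidt theorem over $\widehat R$, this module has finitely many summands up to isomorphism. Thus $L$ is torsion, a contradiction.

\emph{Case 2: $\fP=\fm$.} We show that $\phi$ generates $B_1$. Then \eqref{eq:annihilator} and Proposition \ref{prop:key} make $L$ Cartier, which is again a contradiction.

Let $D'$ be the reduced closure of $U$ in $X'$, and let $x\in\fm^N$ be a non-zero-divisor on $\oR$. For every $n\geq1$, the element $\bar x\phi^{mn}$ lifts to $M_{mn}=H^0(X',\cL^n)$, so it is a regular section of $\cL^n$ on $D'$. Hence in each local trivialization of $\cL$, the rational section $\phi^m$ is integral over $\cO_{D'}$. Adjoining it gives a finite birational map $D''\to D'$, an isomorphism over $U$, such that $\phi^m\in H^0(D'',\cL)$.

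We have $H^0(D'',\cL^n)\subseteq H^0(U,\cL^n)=B_{mn}$. For $n=0$ this gives $H^0(D'',\cO_{D''})=\oR$, so the closed fiber of $D''$ is connected. Since $\cL$ has degree zero on every curve in this fiber, $\phi^m$ vanishes either at every point of the fiber or at none.

Suppose that it vanishes at every point. The closed fiber is the support of the ample invertible ideal $\cH=\fb\cO_{D''}$. Taking $a$ as in Lemma \ref{lem:fujita}, we get for $n\gg0$ that
\[
\phi^{mn}\in H^0(D'',\cH^{a+1}\otimes\cL^n)=\fb\,H^0(D'',\cH^a\otimes\cL^n)\subseteq\fm B_{mn}.
\]
This contradicts Lemma \ref{lem:splitting}(2). So $\phi^m$ vanishes nowhere on the closed fiber, and hence nowhere on $D''$. Thus $\phi$ generates $B_1$ in codimension one, and therefore everywhere.
\end{proof}

\begin{theorem}\label{thm:B}
Let $(R,\fm,k)$ be an $F$-finite local ring and $f\in\fm$ a non-zero-divisor such that $\oR=R/(f)$ is $(G_1)$, $(S_2)$, and $F$-pure. Suppose that $R_\fp$ is normal and numerically $\Q$-Gorenstein. If $f\in\fp$, or if $R_\fp$ is $(S_3)$, then $R_\fp$ is $\Q$-Gorenstein and $F$-pure.
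\end{theorem}

\begin{proof}
The case $f\in\fp$ is Theorem \ref{thm:numerical}. So let $S=R_\fp$ be $(S_3)$. By Theorem \ref{thm:trace} it suffices to show that $S$ is $\Q$-Gorenstein. Suppose that it is not. Replacing $\fp$ by a smaller prime, we may assume that $S$ is $\Q$-Gorenstein on its punctured spectrum.

\emph{Case 1: $\dim S=2$.} An $F$-rational ring is pseudo-rational \cite{Smi97}, and a rational surface singularity has finite class group \cite[Proposition 17.1]{Lip69}. So $S$ is not $F$-rational. Its parameter test submodule $\tau\subsetneq\omega_S$ then has finite colength and is stable under every map $F_*\omega_S\to\omega_S$.

Localize $R$ so that $\fm$ is minimal over $\fp+(f)$. In Setting \ref{setting} take $\Delta=0$, $q=p$, and $L=(1-p)K_R$, where $K_R$ has no component in common with $D$. Then $\omega=R(K_R)$ is stable under $\Phi$ by \eqref{eq:twist}. Let $W\subsetneq\omega$ be the preimage of $\tau$. We have $\Phi(W)\subseteq W$, and $\fp^n\omega\subseteq W$ for some $n$.

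Let $s\in\omega$ and put $g=\phi\bar s^{\,p-1}\in\oR$. Since $L$ is not Cartier, $g$ is not a unit, by Lemma \ref{lem:basic}(3). So for $j\gg0$ there is an $h\in\fp^n$ with $\bar h=g^{[j]}$. As $p^j=(p-1)[j]+1$, we get
\[
\bar s=\oP^j(\phi^{[j]}\bar s^{\,p^j})=\oP^j(g^{[j]}\bar s).
\]
Thus $s-\Phi^j(hs)\in f\omega$, and $\Phi^j(hs)\in W$. It follows that $\omega=W+f\omega$, contradicting Nakayama's lemma.

\emph{Case 2: $\dim S\geq3$.} Now $S$ has depth at least $3$. Apply Lemma \ref{lem:model} to $K_S$. The ideal $\fb$ is primary to the maximal ideal; write $\fb\cO_{X'}=\cO_{X'}(-E)$.

We claim that $H^1(X',\cO_{X'})=0$. We have $H^1(X'\setminus E,\cO_{X'})=H^2_{\fp}(S)=0$. So any class is represented by the differences of rational functions $h_\alpha$ on an open cover, where each $h_\alpha$ is regular away from $E$ and the differences are regular. Suppose that some $h_\alpha$ has a pole. For each component of $E$, divide the pole order by the multiplicity of that component in $E$. Let $\lambda>0$ be the largest ratio, attained on the component $E_0$, and choose $n\geq1$ with $n\lambda\in\Z$.

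By normality, the $h_\alpha^n$ are local sections of $\cO_{X'}(n\lambda E)$. Their differences have smaller pole order along $E_0$, so their restrictions to $E_0$ glue. This gives a nonzero section of an anti-ample line bundle on a projective variety of positive dimension, which is impossible. The claim follows.

Take $a\gg0$. The claim and Lemma \ref{lem:fujita}(1) give $H^1(aE,\cO_{aE})=0$. The scheme $aE$ is projective over a coefficient field of $S/\fb^a$. The numerically trivial part of its Picard scheme is of finite type \cite[Section 9.6]{Kle05} and has zero tangent space, so it is finite. Hence $\cL^n|_{aE}$ is trivial for some $n\geq1$. By Lemma \ref{lem:fujita}(1), a trivializing section lifts to $X'$, where it vanishes nowhere. So $mnK_S\sim0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:families}
Let $k$ be algebraically closed, and let $\mathcal X$ be proper and flat over $k[[t]]$ with special fiber $(G_1)$, $(S_2)$, and $F$-pure. Suppose that the generic fiber is $\Q$-Gorenstein, or that the special fiber is a normal surface. Then the geometric generic fiber is $F$-pure.
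\end{corollary}

\begin{proof}
Every finite extension of $k((t))$ has the form $k((t'))$. Base change to $k[[t']]$ preserves the hypotheses, and every point of the new generic fiber specializes to the special fiber. In the first case, Theorem \ref{thm:A} shows that the new generic fiber is $F$-pure. In the second case it is a normal surface, so Theorem \ref{thm:B} applies. Finally, $F$-purity passes to the filtered union over all finite extensions.
\end{proof}

\subsection{Inversion of adjunction fails in every characteristic}
It remains to show that the conditions of Theorem \ref{thm:criterion} can fail. We take a cone over an elliptic fibration with a wild fiber. The fibration is a classical quotient construction; see Katsura and Ueno \cite{KU85}.

\begin{theorem}\label{thm:example}
Let $k$ be an algebraically closed field of characteristic $p>0$. There are a three-dimensional normal local domain $R$, essentially of finite type over $k$, and a prime divisor $D$ with the following properties:
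\begin{enumerate}
\item $K_R\sim0$ and $pD\sim0$, and $R$ is regular at every non-closed point of $D$;
\item $R_D$ is normal, Gorenstein, and $F$-pure;
\item $R$ is not $F$-pure, and hence neither is $(R,D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $O=k[t]_{(t)}$, and let $O'$ be its integral closure in the extension given by $y^p-y=t^{-(2p-1)}$. This extension is totally ramified, with Galois group $G=\Z/p$ and different exponent $\delta=2p(p-1)$. Let $G$ act on an ordinary elliptic curve $C$ through translation by a point of order $p$.

The diagonal action on $C\times\Spec O'$ is free. Its quotient $Y$ is therefore a regular surface, projective over $O$, with $H^0(Y,\cO_Y)=O$. On $Y$ we have $\Div(t)=pE$, where $E=C/G$ is an ordinary elliptic curve. If $\alpha$ is a nonzero regular $1$-form on $C$, then $\alpha\wedge dt$ descends to $Y$ and has divisor $\delta E$. Since $p\mid\delta$, we get $K_Y\sim0$.

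We claim that $Y$ is not globally $F$-split. A splitting would lift along the \'etale cover to a $G$-equivariant splitting of $C\times\Spec O'$. On global sections this gives a $G$-equivariant splitting $\theta$ of $O'$, which restricts to a splitting of $O$. Under duality the restriction corresponds to $h\,(dt)^{1-p}$ for some $h\in O$. The extension of fraction fields is separable, so $\theta$ corresponds to the same section, which must therefore be regular on $O'$. This means that $p\ord_t(h)\geq(p-1)\delta$, and so
\[
\ord_t(h)\geq2(p-1)^2\geq p .
\]
Then $\theta(O)\subseteq tO$, contradicting $\theta(1)=1$.

Choose an ample line bundle $\cH$ on $Y$ such that $T=\bigoplus_{n\geq0}H^0(Y,\cH^n)$ is generated in degree one over $O$ and $H^1(Y,\cH^n(-E))=0$ for all $n\geq1$. Let $R$ be the localization of the normal domain $T$ at $(t)+T_{>0}$. Let $D$ be defined by the prime ideal $I=\bigoplus_{n\geq0}H^0(Y,\cH^n(-E))$.

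The complement of $V(T_{>0})$ in $\Spec T$ is a $\mathbb G_m$-bundle over $Y$, and so it is regular with trivial canonical bundle. The set $V(T_{>0})$ has codimension two and meets $D$ only at the closed point. Together with $\Div(t)=pD$, this proves (1). The ring $T/I=\bigoplus_{n\geq0}H^0(E,\cH^n|_E)$ is a section ring of an ordinary elliptic curve, which proves (2). If $R$ were $F$-pure, then $T$ would have a graded Frobenius splitting, and $Y$ would be globally $F$-split. This proves (3).
\end{proof}

\begin{table}[ht]
\small
\centering
\caption{Is $(R,D)$ $F$-pure when $R_D$ is? Here $R$ is $F$-finite, $D$ is Cartier in codimension two, and $R_D$ is $(G_1)$ and $(S_2)$.}\label{table}
\begin{tabular}{l|l|l}
$D$ & $K_R+D$ & Answer\\
\hline
principal & $\Q$-Cartier & Yes \cite{PS23,PST25}\\
principal & numerically $\Q$-Cartier & Yes (Theorem \ref{thm:numerical})\\
principal & arbitrary & No in general \cite{Fed83,Sin99};\\
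 & & yes on the $\Q$-Gorenstein locus (Theorem \ref{thm:trace})\\
Weil & index prime to $p$ & Yes \cite{Sch09}\\
Weil & $\Q$-Cartier & No in general (Theorem \ref{thm:example});\\
 & & yes iff the index at $\fP$ is prime to $p$ (Theorem \ref{thm:criterion})\\
\hline
\end{tabular}
\end{table}

\end{document}
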